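\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\otimes_{\pi}}
\newcommand{\oi}{\otimes_{\epsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The smallest gap between the projective and injective norms]{The Smallest Gap Between the Projective and the Injective Tensor Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor product of two real finite dimensional normed spaces, each of dimension at least two, contains a nonzero tensor whose projective norm is at least $\sqrt2$ times its injective norm. The constant is optimal. This confirms a conjecture of Aubrun, Lami, Palazuelos, Szarek and Winter, who proved the statement with $19/18$ in place of $\sqrt2$. We also show that $\sqrt2$ is attained in dimensions $d,d'$ if and only if $\min\{d,d'\}=2$. The proof uses one planar section of each unit ball and one planar section of its polar.
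\end{abstract}

\maketitle

\section{Introduction}

The projective and the injective norm are the largest and the smallest reasonable crossnorms on a tensor product. Their comparison has been a central theme of Banach space theory since the work of A.~Grothendieck (see \cite{DF}). G.~Pisier \cite{Pisier} showed that they can be equivalent even when both factors are infinite dimensional. In finite dimensions their ratio also has a role in physics: it measures the advantage of global over local strategies in XOR games \cite{ALPSW}, and it controls the entanglement between two centrally symmetric state spaces \cite{ALP}.

Let $K\subset\R^d$ and $K'\subset\R^{d'}$, $d,d'\geq2$, be $0$-symmetric convex bodies. Write $K\op K'$ and $K\oi K'$ for the unit balls of the projective and the injective norms that they determine. The largest ratio between these two norms is
\[
\rho(K,K'):=\min\{\lambda\geq1: K\oi K'\subseteq\lambda\,(K\op K')\}.
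\]
G.~Aubrun, L.~Lami, C.~Palazuelos, S.~Szarek and A.~Winter \cite{ALPSW} introduced the \textbf{projective/injective ratio} $r(d,d')$, the infimum of $\rho(K,K')$ over all bodies of the given dimensions. They proved that $r(d,d')\geq19/18$ \cite[Theorem 2]{ALPSW}, so the two norms never coincide. Since a square and a Euclidean ball give $\rho=\sqrt2$, they asked whether
\begin{equation}\label{eq:conj}
r(d,d')\geq\sqrt2\qquad\text{for all }d,d'\geq2.
\end{equation}
This is \cite[Problem 3]{ALPSW}, and it is recorded as a conjecture in \cite{ALP}. The inequality $\rho\geq\sqrt2$ was known when one of the bodies is a cube \cite[Proposition 14]{ALPSW}. To our knowledge it was open even for two planar bodies, where the theorem of W.~Stromquist \cite{Stromquist} on the Banach--Mazur distance gives $\rho\geq4/3$. More recent work on the ratio deals with tensor powers \cite{AMH} and with $\ell_p$ spaces \cite{NPS}.

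\medskip

Our main result, Theorem \ref{thm:main}, proves \eqref{eq:conj}. It does so through a finer estimate. Let $g_K$ be the norm with unit ball $K$ and set
\begin{equation}\label{eq:kappa}
\kappa(K):=\max_{x,y\in K}\frac{g_K(x+y)+g_K(x-y)}{2}.
\end{equation}
This is the constant $A_2$ of M.~Baronti, E.~Casini and P.~L.~Papini \cite{BCP}, and it lies in $[\sqrt2,2]$. With $\kappa=\kappa(K)$ and $\kappa'=\kappa(K')$, we show that
\[
\rho(K,K')\;\geq\;\frac{\kappa\kappa'}{2}\cdot\frac{2+(2-\kappa)(2-\kappa')}{2-(2-\kappa)(2-\kappa')}\;\geq\;\sqrt2 .
\]
It follows that $r(2,d')=\sqrt2$ for every $d'\geq2$. We also prove that $r(d,d')>\sqrt2$ when $d,d'\geq3$ (Corollary \ref{cor:values}), and that $r(2,2)$ is not attained on two copies of the same body (Corollary \ref{cor:sym}). The last point was also left undecided in \cite{ALPSW}.

The approach has a parallel in the work of M.~Fern\'andez-Unzueta and L.~F.~Higueras-Monta\~no \cite{FH} on \emph{tensorial bodies}, the convex bodies lying between a projective product and the corresponding injective one. They study such a body through sections, always treating the body and its polar together. For instance, they prove that only one ellipsoid lies between $B_2^d\op B_2^{d'}$ and $B_2^d\oi B_2^{d'}$ \cite[Proposition 4.4 and Theorem 4.2]{FH}. To do so they derive a constraint on tensor products of two planes, impose it on both the ellipsoid and its polar, and combine the two by duality. We also work with planes and polars, for arbitrary factors. The planes now have to be chosen, and we choose them by solving the extremal problem \eqref{eq:kappa}. Its self-duality provides a section of $K$ and a section of $K^\circ$, with enough information on the pairing between them.

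Two ingredients are borrowed. Testing $\rho$ on tensors built from two vectors and two functionals in each space is the strategy behind the bound $19/18$ in \cite{ALPSW}. The signs of our tensors are those of the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH}. The sharp constant comes from the extremal choice of the planes, from weights adapted to them, and from an average over the signs which removes all cancellation.

\medskip

Subsection 1.1 fixes the notation. In Section 2 we select the planar sections. In Section 3 we construct the test tensors and estimate their norms and their pairing. Section 4 contains Theorem \ref{thm:main}, its consequences and its proof. All spaces are real, as in \eqref{eq:conj}; we make no claim about complex scalars.

\subsection{Preliminaries}

By a \emph{body} we mean a $0$-symmetric convex body in $\R^d$, $d\geq2$. Its Minkowski functional is $g_K$ and its polar is $K^\circ$, so that $g_K(x)=\max_{f\in K^\circ}\ip{x}{f}$. The unit ball of $\ell_p^d$ is $B_p^d$. On $\R^d\otimes\R^{d'}$ we use the scalar product with $\ip{x\otimes x'}{f\otimes f'}=\ip{x}{f}\ip{x'}{f'}$. Following \cite{AS}, put
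\[
K\op K':=\operatorname{conv}\{x\otimes x':x\in K,\ x'\in K'\},\qquad
K\oi K':=(K^\circ\op K'^\circ)^\circ .
\]
Thus $g_{K\oi K'}(w)=\max\{\ip{w}{f\otimes f'}:f\in K^\circ,\ f'\in K'^\circ\}$. The polar of $K\op K'$ is $K^\circ\oi K'^\circ$. Hence, for all tensors $w$ and $\varphi$,
\begin{equation}\label{eq:duality}
\ip{w}{\varphi}\leq g_{K\op K'}(w)\,g_{K^\circ\oi K'^\circ}(\varphi)
\leq\rho(K,K')\,g_{K\oi K'}(w)\,g_{K^\circ\oi K'^\circ}(\varphi).
\end{equation}

The number $\rho(K,K')$ is invariant under linear isomorphisms of each factor, and it is continuous for the Banach--Mazur distance. By compactness, the infimum defining $r(d,d')$ is attained. The same is true of the symmetric ratio $r_s(d):=\inf_{K\subset\R^d}\rho(K,K)$.

A prime always marks the object associated with the second factor. Unless another range is given, the indices $i,j,k,l,\alpha,\beta$ run over $\{0,1\}$.

\section{Extremal sections of a body and of its polar}

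We begin with the range of the constant \eqref{eq:kappa}. Recall that the \emph{James constant} of $K$ is the maximum of $\min\{g_K(x+y),g_K(x-y)\}$ over $x,y\in\partial K$. The next fact is classical (see \cite{GL}), and we include its short proof.

\begin{prop}\label{prop:range}
The James constant of a body $K$ lies in $[\sqrt2,\kappa(K)]$. In particular, $\sqrt2\leq\kappa(K)\leq2$.
\end{prop}

\begin{proof}
The upper bounds are clear. Fix $x\in\partial K$ and move $y$ from $x$ to $-x$ inside $\partial K$. At some point $g_K(x+y)=g_K(x-y)=:s>0$. The vectors $(x\pm y)/s$ belong to $\partial K$, and both their sum and their difference have norm $2/s$. So the James constant is at least $\max\{s,2/s\}\geq\sqrt2$.
\end{proof}

The substitution $\xi_0=(x+y)/2$, $\xi_1=(x-y)/2$ gives
\begin{equation}\label{eq:kappa2}
\kappa(K)=\max\{g_K(\xi_0)+g_K(\xi_1):\xi_0\pm\xi_1\in K\}.
\end{equation}
With $B_1^2$ as first factor, the tensor $e_1\otimes\xi_0+e_2\otimes\xi_1$ has projective norm $g_K(\xi_0)+g_K(\xi_1)$ and injective norm $\max_\pm g_K(\xi_0\pm\xi_1)$. Together with the parallelogram law, this shows that
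\begin{equation}\label{eq:square}
\rho(B_1^2,K)=\kappa(K),\qquad \rho(B_1^2,B_2^d)=\sqrt2 .
\end{equation}
Any two elements of $K^\circ$ can be written as $\zeta_0+\zeta_1$ and $\zeta_0-\zeta_1$. Therefore \eqref{eq:kappa2} has the self-dual form
\begin{equation}\label{eq:kappa3}
\kappa(K)=\max\Big\{\sum_{i,k}(-1)^{ik}\ip{\xi_i}{\zeta_k}:\ \xi_0\pm\xi_1\in K,\ \ \zeta_0\pm\zeta_1\in K^\circ\Big\}.
\end{equation}

\begin{defn}
A \textbf{frame} of $K$ is a maximizer $(\xi_0,\xi_1;\zeta_0,\zeta_1)$ of \eqref{eq:kappa3} for which the numbers
\[
a_i:=1-g_K(\xi_i),\qquad c_k:=1-g_{K^\circ}(\zeta_k)
\]
satisfy $a_0\geq a_1$ and $c_0\geq c_1$. The \textbf{matrix of the frame} is $N_{ik}:=(-1)^{ik}\ip{\xi_i}{\zeta_k}$.
\end{defn}

Every body has a frame. Indeed, the sum in \eqref{eq:kappa3} does not change if the quadruple is replaced by $(\xi_1,\xi_0;\zeta_0,-\zeta_1)$ or by $(\xi_0,-\xi_1;\zeta_1,\zeta_0)$, so the two orderings can be arranged independently. Note that $a_i,c_k\geq0$ by convexity.

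\begin{prop}\label{prop:frame}
Let $\kappa=\kappa(K)$. For every frame of $K$ we have:
\begin{enumerate}
\item $N_{i0}+N_{i1}=1-a_i$ and $N_{0k}+N_{1k}=1-c_k$. In particular,
\[
a_0+a_1=c_0+c_1=2-\kappa .
\]
\item $N_{ik}\geq(\kappa-1)/2$ for all $i,k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). The $i$-th row sum is $\ip{\xi_i}{\zeta_0+(-1)^i\zeta_1}$. In \eqref{eq:kappa3} the vectors $\zeta_0+\zeta_1$ and $\zeta_0-\zeta_1$ range independently over $K^\circ$. By maximality, this row sum equals $g_K(\xi_i)$. In the same way, the $k$-th column sum $\ip{\xi_0+(-1)^k\xi_1}{\zeta_k}$ equals $g_{K^\circ}(\zeta_k)$.

(2). The number $\kappa-2N_{ik}$ is the sum in \eqref{eq:kappa3} with one sign reversed. The four signs then have product $1$, so they form a matrix of rank one. Hence, for suitable signs,
$\kappa-2N_{ik}=\ip{\pm\xi_0\pm\xi_1}{\pm\zeta_0\pm\zeta_1}\leq1$.
\end{proof}

\section{Weighted CHSH tensors}

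In this section we reduce the estimate of $\rho(K,K')$ to inequalities between $2\times2$ matrices with nonnegative entries. We fix a frame of $K$ and a frame of $K'$.

To a pair $a=(a_0,a_1)$ we associate the stochastic matrix
\[
M=\begin{bmatrix}1-a_0&a_0\\ a_1&1-a_1\end{bmatrix},
\]
and likewise $M'$ to $a'$. For a $2\times2$ matrix $W$ with nonnegative entries, define
\begin{equation}\label{eq:nu}
T^{ij}_{\alpha\beta}:=M_{i\alpha}M'_{j\beta}W_{\alpha\beta},\qquad
\nu_{a,a'}(W):=\max_{i,j}\Big(\sum_{\alpha,\beta}T^{ij}_{\alpha\beta}-2\min_{\alpha,\beta}T^{ij}_{\alpha\beta}\Big).
\end{equation}

\begin{prop}\label{prop:gauge}
Let $s_{\alpha\beta}\in\{-1,1\}$ be four signs with product $-1$. Then the tensor $w=\sum_{\alpha,\beta}s_{\alpha\beta}W_{\alpha\beta}\,\xi_\alpha\otimes\xi'_\beta$ satisfies $g_{K\oi K'}(w)\leq\nu_{a,a'}(W)$.
\end{prop}

\begin{proof}
For $f\in K^\circ$, the point $(\ip{\xi_0}{f},\ip{\xi_1}{f})$ belongs to the possibly degenerate octagon
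\[
\{(x_0,x_1):\ |x_0|+|x_1|\leq1,\ \ |x_0|\leq1-a_0,\ \ |x_1|\leq1-a_1\}.
\]
Since $a_0+a_1<1$, this set is the convex hull of the points $(\pm M_{i0},\pm M_{i1})$, $i=0,1$. The same holds for the second factor. By bilinearity, $\ip{w}{f\otimes f'}$ is at most
\[
\max_{i,j}\ \max_{\eta_\alpha,\eta'_\beta=\pm1}\ \sum_{\alpha,\beta}s_{\alpha\beta}\eta_\alpha\eta'_\beta\,T^{ij}_{\alpha\beta}.
\]
The four signs $s_{\alpha\beta}\eta_\alpha\eta'_\beta$ have product $-1$, so at least one of them is negative. As all $T^{ij}_{\alpha\beta}$ are nonnegative, the bound follows.
\end{proof}

The proposition applies equally to the polar bodies, with $\zeta,c$ in place of $\xi,a$. We now combine the two estimates.

\begin{prop}\label{prop:average}
For all $2\times2$ matrices $W,V$ with nonnegative entries,
\[
\rho(K,K')\;\nu_{a,a'}(W)\;\nu_{c,c'}(V)\ \geq\ \frac12\sum_{i,j,k,l}W_{ij}V_{kl}N_{ik}N'_{jl}.
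\]
\end{prop}

\begin{proof}
For each of the four choices of $(\alpha,\beta)$, consider
\begin{align*}
w^{\alpha\beta}&=\sum_{i,j}(-1)^{(i+\alpha)(j+\beta)}W_{ij}\,\xi_i\otimes\xi'_j,\\
\varphi^{\alpha\beta}&=\sum_{k,l}(-1)^{kl+\alpha k+\beta l}V_{kl}\,\zeta_k\otimes\zeta'_l.
\end{align*}
In both tensors the product of the four signs is $-1$. By \eqref{eq:duality} and Proposition \ref{prop:gauge}, the left hand side of the statement is at least $\ip{w^{\alpha\beta}}{\varphi^{\alpha\beta}}$. The identity
\[
(i+\alpha)(j+\beta)+(kl+\alpha k+\beta l)+ik+jl=(i+l+\alpha)(j+k+\beta)
\]
gives
\[
\ip{w^{\alpha\beta}}{\varphi^{\alpha\beta}}=\sum_{i,j,k,l}(-1)^{(i+l+\alpha)(j+k+\beta)}W_{ij}V_{kl}N_{ik}N'_{jl}.
\]
For fixed $i,j,k,l$, the sign is negative for exactly one choice of $(\alpha,\beta)$. Its average is therefore $1/2$, and averaging over $(\alpha,\beta)$ ends the proof.
\end{proof}

If all entries of $W$ and $V$ equal $1$, then $\nu_{a,a'}(W)$ and $\nu_{c,c'}(V)$ are at most $1$. Hence
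\begin{equation}\label{eq:unweighted}
\rho(K,K')\geq\frac{\kappa(K)\kappa(K')}{2}.
\end{equation}
This is exact when one body is a square, by \eqref{eq:square}, but it is trivial when both constants equal $\sqrt2$. In that situation the numbers $a_0+a_1$ and $c_0+c_1$ are as large as possible, which leaves room to increase the weights.

\subsection{The choice of the weights}

Put $\tau:=1-1/\sqrt2=0.2928\ldots$ In this subsection we assume that $\kappa,\kappa'<2$, and we write
\[
t:=1-\frac\kappa2\in(0,\tau],\qquad u:=\kappa-1=1-2t,
\]
\[
m:=2tt',\qquad B:=1+2m+\frac{9}{10}m^2 .
\]
Since $\kappa t=2t(1-t)$ and $t,t'\leq\tau$, we have
\begin{equation}\label{eq:ranges}
\kappa t\leq\sqrt2-1\leq u,\qquad 2t\leq\sqrt2\,u,\qquad m<0.172,\qquad B<\frac75 .
\end{equation}
By Proposition \ref{prop:frame}, $a_0+a_1=2t$. We describe the asymmetry of $a$ by the numbers $e\in[0,1]$ and $y$ given by
\[
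a_0=t(1+e),\qquad a_1=t(1-e),\qquad y:=\frac{a_0-a_1}{u}=\frac{2te}{u}\leq\sqrt2\,e .
\]
Observe that $1+y=(1-2a_1)/u$ and $1-y=(1-2a_0)/u$.

\begin{defn}\label{def:weights}
The pair $a$ is \textbf{regular} if $a_0\leq1/2$, that is, if $y\leq1$. Otherwise it is \textbf{skew}. Its \textbf{weight vector} is
\[
p=(p_0,p_1):=\begin{cases}\big(a_0(1+y),\ a_1(1-y)\big)&\text{if $a$ is regular},\\ (1,0)&\text{if $a$ is skew}.\end{cases}
\]
We also set
\[
\Gamma:=\frac{(1-a_0)p_0+(1-a_1)p_1}{\kappa t},\qquad \mu_i:=\min\{a_i,1-a_i\}=\min_\alpha M_{i\alpha}.
\]
\end{defn}

\begin{lem}\label{lem:weights}
We always have $p_0\geq p_1\geq0$, $p_0+p_1\geq2t$, $\Gamma\geq1$ and $\sum_\alpha M_{i\alpha}p_\alpha=\mu_i$. If $a$ is regular, then moreover
\begin{equation}\label{eq:regular}
p_i=t+\frac{uy^2}{2}+(-1)^i\,\frac y2,\qquad \Gamma=1+\frac{2te^2}{\kappa},\qquad M_{i\alpha}p_\alpha\geq t^2\Theta\ \text{ for all }i,\alpha,
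\end{equation}
where $\Theta:=(1-e^2)(1-y)\in[0,1]$.
\end{lem}

\begin{proof}
The inequalities $p_0\geq p_1\geq0$ are clear. If $a$ is skew, then $p_0+p_1=1\geq2t$ and $Mp=(1-a_0,a_1)=(\mu_0,\mu_1)$. Also $\kappa t\,\Gamma=1-a_0\geq u\geq\kappa t$ by \eqref{eq:ranges}.

Let $a$ be regular, so that $\mu_i=a_i$. Then
\[
(1-a_0)p_0+a_0p_1=\frac{a_0}{u}\big((1-a_0)(1-2a_1)+a_1(1-2a_0)\big)=\frac{a_0}{u}(1-a_0-a_1)=a_0,
\]
and exchanging the indices gives the other row. The formula for $p_i$ follows from $a_i=t+(-1)^iuy/2$ and $u+2t=1$. It implies $p_0+p_1\geq2t$ and
\[
\kappa t\,\Gamma=\kappa\Big(t+\frac{uy^2}{2}\Big)-\frac{uy^2}{2}=\kappa t+\frac{u^2y^2}{2}=\kappa t+2t^2e^2 .
\]
Finally, $M_{01}p_1=a_0a_1(1-y)=t^2\Theta$ and $M_{10}p_0=a_0a_1(1+y)\geq t^2\Theta$. The two remaining products satisfy $(1-a_i)p_i\geq a_0p_1=t^2\Theta$, because $1-a_i\geq1/2\geq a_0$.
\end{proof}

An asymmetric pair has a smaller $\Theta$ but a larger $\Gamma$. The next proposition balances these two effects.

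\begin{prop}\label{prop:gain}
There exist $\lambda\geq1$ and $D\in[0,1)$ such that the matrix $W_{ij}=1+2\lambda p_ip'_j$ and the number $G:=m(\lambda\Gamma\Gamma'-1)\geq0$ satisfy
\[
\nu_{a,a'}(W)\leq1-D\qquad\text{and}\qquad G+BD\geq\frac47\,Bm^2 .
\]
\end{prop}

\begin{proof}
For any $\lambda$, Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:sumT}
\sum_{\alpha,\beta}T^{ij}_{\alpha\beta}=1+2\lambda\mu_i\mu'_j .
\end{equation}

\textit{Case 1: both pairs are regular.} Take $\lambda=1$ and $D=m^2\Theta\Theta'$. By \eqref{eq:regular},
\[
T^{ij}_{\alpha\beta}=M_{i\alpha}M'_{j\beta}+2(M_{i\alpha}p_\alpha)(M'_{j\beta}p'_\beta)\geq\mu_i\mu'_j+2t^2t'^2\Theta\Theta'=\mu_i\mu'_j+\frac D2 .
\]
With \eqref{eq:sumT}, this gives $\nu_{a,a'}(W)\leq1-D$.

Put $v=\frac{9}{4\sqrt2}\,e$ and $v'=\frac{9}{4\sqrt2}\,e'$. Since $e-\sqrt2e^2\leq\frac{1}{4\sqrt2}$,
\[
\Theta\geq(1-e^2)(1-\sqrt2e)=1-e\big(\sqrt2+e-\sqrt2e^2\big)\geq1-v,
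\]
and likewise $\Theta'\geq1-v'$. By part (1) of the numerical Lemma \ref{lem:numerical}, proved at the end of the paper, both $\kappa t'B$ and $\kappa'tB$ are at most $16/27$. Therefore
\[
G\geq m\big((\Gamma-1)+(\Gamma'-1)\big)=m^2\Big(\frac{e^2}{\kappa t'}+\frac{e'^2}{\kappa't}\Big)
\geq\frac{27}{16}Bm^2(e^2+e'^2)=\frac23Bm^2(v^2+v'^2).
\]
If $v\geq1$ or $v'\geq1$, then already $G\geq\frac23Bm^2>\frac47Bm^2$. Otherwise write $v=\sigma+\omega$ and $v'=\sigma-\omega$. Then
\[
\frac{G+BD}{Bm^2}\geq\frac23(v^2+v'^2)+(1-v)(1-v')=\frac73\Big(\sigma-\frac37\Big)^2+\frac{\omega^2}{3}+\frac47\geq\frac47 .
\]

\textit{Case 2: some pair is skew.} By symmetry, assume that $a$ is skew. Define
\[
h=\frac{a_0}{1-a_0},\qquad
h'=\begin{cases}a'_0/(1-a'_0)&\text{if $a'$ is skew},\\ 1+2p'_1&\text{if $a'$ is regular},\end{cases}
\]
and take $\lambda=\min\{h,h'\}\geq1$ and $D=0$. By \eqref{eq:sumT}, the bound $\nu_{a,a'}(W)\leq1$ will follow from
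\begin{equation}\label{eq:minT}
T^{ij}_{\alpha\beta}\geq\lambda\mu_i\mu'_j\qquad\text{for all }i,j,\alpha,\beta.
\end{equation}
We always have $M_{i\alpha}\geq\mu_i$, $M'_{j\beta}\geq\mu'_j$ and $W_{\alpha\beta}\geq1$. So it is enough to improve one of these three bounds by the factor $\lambda$. Notice that $M_{01}=a_0=h\mu_0$. Also $M_{11}=1-a_1\geq ha_1=h\mu_1$, because $a_0+a_1\leq1$. This settles $\alpha=1$. If $a'$ is skew, the same argument settles $\beta=1$, and in the remaining case $W_{00}=1+2\lambda\geq\lambda$. If $a'$ is regular, then $W_{0\beta}\geq1+2p'_1\geq\lambda$ for both values of $\beta$. This proves \eqref{eq:minT}.

As $\frac47B<\frac45$, it remains to show that $\lambda\Gamma\Gamma'-1\geq\frac45m$. If $\lambda=h$, then \eqref{eq:ranges} gives
\[
\lambda\Gamma\Gamma'\geq h\Gamma=\frac{a_0}{\kappa t}>\frac{1}{2(\sqrt2-1)}>\frac65>1+\frac45m .
\]
The same applies if $\lambda=h'$ and $a'$ is skew. Suppose finally that $a'$ is regular and $\lambda=1+2p'_1$. From \eqref{eq:regular} and $\kappa'\leq2$ we get $\Gamma'-1\geq t'e'^2$. Hence
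\[
\lambda\Gamma\Gamma'-1\geq(\Gamma'-1)+2p'_1\geq t'\big(e'^2+2(1-e')(1-\sqrt2e')\big).
\]
The last factor equals $(1+2\sqrt2)e'^2-2(1+\sqrt2)e'+2$. Its minimum over $\R$ is $\frac{2\sqrt2-1}{2\sqrt2+1}>0.47$, while $\frac45m\leq\frac85\tau t'<0.47\,t'$.
\end{proof}

Definition \ref{def:weights}, Lemma \ref{lem:weights} and Proposition \ref{prop:gain} use only that $a_0\geq a_1\geq0$ and $a_0+a_1=2t$, together with the same relations for $a'$. They therefore apply also to the pairs $c,c'$. Our last estimate links the weights of a body with those of its polar.

\begin{prop}\label{prop:cross}
Let $p$ and $q$ be the weight vectors of $a$ and $c$. Then
\[
S:=\sum_{i,k}N_{ik}\,p_iq_k\ \geq\ \frac{19}{20}\,\kappa t^2 .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:frame}, $N_{ik}\geq u/2$. If $a$ is skew, Lemma \ref{lem:weights} and \eqref{eq:ranges} give $S\geq\frac u2(q_0+q_1)\geq ut\geq\kappa t^2$. The case where $c$ is skew is symmetric.

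Assume that both pairs are regular. Then $y=(a_0-a_1)/u$ and $z:=(c_0-c_1)/u$ lie in $[0,1]$. Put $Y=uy^2/2$ and $Z=uz^2/2$. By \eqref{eq:regular},
\[
p_i=t+Y+(-1)^i\frac y2,\qquad q_k=t+Z+(-1)^k\frac z2 .
\]
The row and column sums of $N$ give
\[
\sum_{i,k}N_{ik}=\kappa,\qquad\sum_{i,k}(-1)^iN_{ik}=-uy,\qquad\sum_{i,k}(-1)^kN_{ik}=-uz .
\]
Moreover, $2(1-a_0)=\kappa-uy$, $2(1-c_0)=\kappa-uz$ and $N_{00}\geq u/2$, so
\[
E:=\sum_{i,k}(-1)^{i+k}N_{ik}=\kappa-2(1-a_0)-2(1-c_0)+4N_{00}\geq u(y+z)-2t .
\]
Expanding the sum,
\begin{align*}
S&=\kappa(t+Y)(t+Z)-Y(t+Z)-Z(t+Y)+\frac{yz}{4}E\\
&=\kappa t^2+ut(Y+Z)-2tYZ+\frac{yz}{4}E .
\end{align*}
Let $x=\sqrt{yz}\in[0,1]$. Using $y^2+z^2\geq2x^2$, $y+z\geq2x$ and $x^4\leq x^3$, we obtain
\[
S-\kappa t^2\geq-t\Big(\frac12-u^2\Big)x^2+\frac u2(1-tu)\,x^3 .
\]
Here $u\geq\sqrt2-1$ and $tu=t(1-2t)\leq\frac18$. Thus $\frac12-u^2<\frac13$ and $\frac u2(1-tu)>\frac16$. Consequently
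\[
S-\kappa t^2\geq\min_{x\geq0}\Big(\frac{x^3}{6}-\frac{tx^2}{3}\Big)=-\frac{16}{81}t^3\geq-\frac{\kappa t^2}{20},
\]
where the last step uses $\frac{16}{81}t<0.06<\frac{\kappa}{20}$.
\end{proof}

\section{The optimal gap}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $K\subset\R^d$ and $K'\subset\R^{d'}$, $d,d'\geq2$, be $0$-symmetric convex bodies, and let $\kappa=\kappa(K)$, $\kappa'=\kappa(K')$. Then
\begin{equation}\label{eq:main}
\rho(K,K')\;\geq\;\frac{\kappa\kappa'}{2}\cdot\frac{2+(2-\kappa)(2-\kappa')}{2-(2-\kappa)(2-\kappa')}\;\geq\;\sqrt2 .
\end{equation}
The first inequality is strict when $\kappa,\kappa'<2$. If $\rho(K,K')=\sqrt2$, then $\{\kappa,\kappa'\}=\{\sqrt2,2\}$.
\end{thm}

We first draw its consequences, and then prove it. The second part of the next corollary relies on a theorem of N.~Komuro, K.-S.~Saito and R.~Tanaka \cite{KST}: \emph{a real Banach space of dimension at least three whose James constant is $\sqrt2$ is a Hilbert space}. This theorem is not used anywhere else in the paper.

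\begin{cor}\label{cor:values}
If $\min\{d,d'\}=2$, then $r(d,d')=\sqrt2$. If $d,d'\geq3$, then $r(d,d')>\sqrt2$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and \eqref{eq:square}. Suppose that $d,d'\geq3$ and $r(d,d')=\sqrt2$, and let $K,K'$ attain this value. By Theorem \ref{thm:main} we may assume that $\kappa(K')=\sqrt2$. Then the James constant of $K'$ is $\sqrt2$, by Proposition \ref{prop:range}. By \cite{KST}, we may take $K'=B_2^{d'}$.

We conclude with a standard application of John's theorem (see \cite{AS}). Regard $\R^3$ as a subspace of both factors. After a linear change of $K$, the ball $B_2^3$ is the ellipsoid of maximal volume in $K\cap\R^3$. There are then finitely many contact points $\theta_n$ and weights $\gamma_n>0$ such that $\sum_n\gamma_n\ip{\theta_n}{x}^2=\|x\|_2^2$ on $\R^3$ and $\sum_n\gamma_n=3$. By the Hahn--Banach theorem, each functional $\ip{\cdot}{\theta_n}$ on $\R^3$ extends to some $f_n\in K^\circ$. Put
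\[
w=e_1\otimes e_1+e_2\otimes e_2+e_3\otimes e_3,\qquad\varphi=\sum_n\gamma_n\,f_n\otimes\theta_n .
\]
Then $\ip{w}{\varphi}=3$, and $g_{K\oi K'}(w)\leq1$ because $B_2^3\subseteq K$. The Cauchy--Schwarz inequality gives
\[
g_{K^\circ\oi K'^\circ}(\varphi)\leq\max_{\|x\|_2\leq1}\sum_n\gamma_n|\ip{\theta_n}{x}|\leq\sqrt3 .
\]
By \eqref{eq:duality}, $\rho(K,K')\geq\sqrt3$, a contradiction.
\end{proof}

It is noted in \cite{ALPSW} that the strict inequality $r(d,d)<r_s(d)$ was not known even for $d=2$.

\begin{cor}\label{cor:sym}
$r(2,2)<r_s(2)$.
\end{cor}

\begin{proof}
By the last assertion of Theorem \ref{thm:main}, $\rho(K,K)>\sqrt2$ for every body $K$. The infimum defining $r_s(2)$ is attained, and $r(2,2)=\sqrt2$.
\end{proof}

The theorem can also be read in the compactum of tensorial bodies of \cite{FH}. There, $\delta_\otimes^{BM}(P,Q)$ is the infimum of the numbers $\lambda\geq1$ such that $Q\subseteq TP\subseteq\lambda Q$ for some linear isomorphism $T$ preserving decomposable vectors.

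\begin{cor}
For all bodies $K$ and $K'$,
\[
\delta_\otimes^{BM}(K\op K',K\oi K')=\rho(K,K')\geq\sqrt2 .
\]
\end{cor}

\begin{proof}
Let $P=K\op K'$ and $Q=K\oi K'$. Taking a multiple of the identity gives $\delta_\otimes^{BM}(P,Q)\leq\rho(K,K')$. Conversely, suppose that $Q\subseteq TP\subseteq\lambda Q$ with $T$ as above. The body $TP$ is the convex hull of decomposable vectors lying in $\lambda Q$. Since $g_P$ and $g_Q$ agree on decomposable vectors \cite[Proposition 3.1]{FH}, we get $Q\subseteq TP\subseteq\lambda P$. Thus $\lambda\geq\rho(K,K')$.
\end{proof}

\begin{rem}
By \cite[Eq.~(25)]{ALPSW}, the largest ratio between the global and the local bias of an XOR game over two general probabilistic theories is the value of $\rho$ for their base norms. It is therefore at least $\sqrt2$ whenever both theories have dimension at least two. Likewise, by \cite[Result 4]{ALP}, the maximal tensor product of two centrally symmetric theories of dimensions $d+1,d'+1\geq3$ contains a state of entanglement robustness at least $(r(d,d')-1)/2$. The universal bound $1/36$ given there becomes $(\sqrt2-1)/2$.
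\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=1-\kappa/2$, $t'=1-\kappa'/2$ and $m=2tt'$. By Proposition \ref{prop:range}, $t,t'\in[0,\tau]$. The middle term of \eqref{eq:main} equals
\[
\frac{\kappa\kappa'}{2}\cdot\frac{1+m}{1-m}=2(1-t)(1-t')\,\frac{1+m}{1-m},
\]
so the second inequality is Lemma \ref{lem:numerical}(3). We prove the rest in two steps.

\textit{Step 1.} Assume that $\kappa,\kappa'<2$, and fix frames of $K$ and $K'$. Apply Proposition \ref{prop:gain} to the pairs $a,a'$, and then to the pairs $c,c'$, marking with a tilde the numbers obtained the second time. This gives two matrices
\[
W_{ij}=1+2\lambda p_ip'_j,\qquad V_{kl}=1+2\tilde\lambda q_kq'_l,
\]
with $\nu_{a,a'}(W)\leq1-D$ and $\nu_{c,c'}(V)\leq1-\tilde D$. By Proposition \ref{prop:frame}(1),
\[
\sum_{i,k}N_{ik}=\kappa,\qquad\sum_{i,k}N_{ik}p_i=\kappa t\,\Gamma,\qquad\sum_{i,k}N_{ik}q_k=\kappa t\,\tilde\Gamma,
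\]
and similarly for the second factor. We expand the product $W_{ij}V_{kl}$, and use Proposition \ref{prop:cross}, $\lambda\tilde\lambda\geq1$ and $(19/20)^2>9/10$:
\begin{align*}
\sum_{i,j,k,l}W_{ij}V_{kl}N_{ik}N'_{jl}
&=\kappa\kappa'\big(1+m\lambda\Gamma\Gamma'+m\tilde\lambda\tilde\Gamma\tilde\Gamma'\big)+4\lambda\tilde\lambda\,SS'\\
&\geq\kappa\kappa'\Big(1+2m+G+\tilde G+\frac{9}{10}m^2\Big)\\
&=\kappa\kappa'\,(B+G+\tilde G).
\end{align*}
Since $G,\tilde G\geq0$ and $(1-D)^{-1}(1-\tilde D)^{-1}\geq1+D+\tilde D$, Propositions \ref{prop:average} and \ref{prop:gain} yield
\begin{align*}
\rho(K,K')&\geq\frac{\kappa\kappa'}{2}\,(B+G+\tilde G)(1+D+\tilde D)\\
&\geq\frac{\kappa\kappa'}{2}\,\big(B+(G+BD)+(\tilde G+B\tilde D)\big)\\
&\geq\frac{\kappa\kappa'}{2}\,B\Big(1+\frac87m^2\Big).
\end{align*}
By Lemma \ref{lem:numerical}(2), the first inequality of \eqref{eq:main} holds and is strict. In particular $\rho(K,K')>\sqrt2$ in this case.

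\textit{Step 2.} Assume that one of the constants equals $2$, say $\kappa=2$. Then $m=0$, and the first inequality of \eqref{eq:main} reads $\rho(K,K')\geq\kappa'$, which is \eqref{eq:unweighted}. If $\rho(K,K')=\sqrt2$, Step 1 shows that we are in this situation, and then $\kappa'=\sqrt2$.
\end{proof}

It remains to prove the numerical inequalities used in Proposition \ref{prop:gain} and in Theorem \ref{thm:main}.

\begin{lem}\label{lem:numerical}
Let $\tau=1-1/\sqrt2$ and $t,t'\in[0,\tau]$. Put $m=2tt'$ and $B=1+2m+\frac{9}{10}m^2$. Then:
\begin{enumerate}
\item $2(1-t)\,t'B\leq\frac{16}{27}$.
\item If $m>0$, then $B\big(1+\frac87m^2\big)>\frac{1+m}{1-m}$.
\item $2(1-t)(1-t')\frac{1+m}{1-m}\geq\sqrt2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Since $2t'<0.586$, we have $B\leq1+1.172\,t+0.31\,t^2$. Therefore
\[
(1-t)B\leq1+0.172\,t-0.862\,t^2\leq1+\frac{0.172^2}{4\cdot0.862}<1.01,
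\]
and $0.586\cdot1.01<0.592<\frac{16}{27}$.

(2). Multiplying out,
\[
(1-m)\,B\Big(1+\frac87m^2\Big)-(1+m)=\frac{m^2}{70}\,\big(3+17m-88m^2-72m^3\big).
\]
As $m<1/5$, we have $88m^2+72m^3\leq21m$. So the last factor is at least $3-4m>0$.

(3). We must show that
\[
F(t,t'):=\sqrt2\,(1-t)(1-t')(1+2tt')-(1-2tt')
\]
is nonnegative on $[0,\tau]^2$. For fixed $t'$, this is a polynomial of degree at most two in $t$, and the coefficient of $t^2$ is $-2\sqrt2\,t'(1-t')\leq0$. By symmetry, $F$ is concave in each variable separately, so it attains its minimum at a vertex of the square. Using $1-\tau=1/\sqrt2$ and $2\tau^2=3-2\sqrt2$, we find
\[
F(0,0)=\sqrt2-1,\qquad F(0,\tau)=F(\tau,0)=0,
\]
\[
F(\tau,\tau)=\frac{4-2\sqrt2}{\sqrt2}-(2\sqrt2-2)=0.\qedhere
\]
\end{proof}

\end{document}
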